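\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Definitions and Notation}

\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\socdim}[1]{\mathfrak{S}\left(#1\right)}
\newcommand{\ir}[2]{\mathrm{N}_A\left(#1;#2\right)}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title[The index of reducibility by mapping cones]
{The index of reducibility of parameter ideals\\ by mapping cones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rogers proved that the index of reducibility is constant on the parameter
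ideals in a high power of the maximal ideal, for a module of dimension one
and for a module of dimension two with positive depth and finite local
cohomologies. We derive this theorem from a single calculation with cocycles
in a mapping cone. The calculation shows that it suffices to lie in
$\fm^{n+1}$ when $\fm^n$ kills the local cohomology below the top degree, and
this exponent is sharp. A short induction also recovers the theorem of
Cuong-Truong in arbitrary dimension, with the exponent of Cuong-Quy.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(A,\fm,k)$ is a Noetherian local ring and $M$ is a nonzero
finitely generated $A$-module of dimension $d$. A \emph{parameter ideal} for
$M$ is an ideal $\fq\subseteq\fm$, generated by $d$ elements, such that
$M/\fq M$ has finite length. Its \emph{index of reducibility} $\ir{\fq}{M}$
counts the terms in an irredundant decomposition of $\fq M$ into irreducible
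submodules of $M$. Writing $\socdim{L}=\dim_k(0:_L\fm)$ for the socle
dimension of a module $L$, one has the classical description
\[
\ir{\fq}{M}=\socdim{M/\fq M}.
\]
The module $M$ has \emph{finite local cohomologies} when $\HH^i_\fm(M)$ is of
finite length for every $i<d$.

D. G. Northcott \cite{N} showed that all parameter ideals of a Cohen-Macaulay
local ring have the same index of reducibility. Outside the Cohen-Macaulay
case the index may vary, but S. Goto and N. Suzuki \cite{GSu} bounded it for
modules with finite local cohomologies. For Buchsbaum rings, Goto and
H. Sakurai \cite[Corollary 3.13]{GS} proved that it becomes constant inside a
high power of $\fm$. M. W. Rogers \cite[Question 1.2]{R} asked whether finite
local cohomologies are enough for this, and obtained the following answer in
low dimension \cite[Theorem 1.3]{R}.

\begin{theorem}[Rogers]\label{rogers}
Assume that $d=1$, or that $d=2$ and $M$ has positive depth and finite local
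cohomologies. Then there is an integer $\ell$ such that
\begin{equation}\label{formula}
\ir{\fq}{M}=\sum_{i=0}^{d}\binom{d}{i}\socdim{\HH^i_\fm(M)}
\end{equation}
for all parameter ideals $\fq\subseteq\fm^\ell$ for $M$.
\end{theorem}

Rogers gives a separate argument for each dimension. In dimension one he
enlarges the residue field and uses a principal reduction of $\fm$. In
dimension two he computes the kernel of $M/\fq M\to\HH^2_\fm(M)$ from the
theory of standard systems of parameters, and appeals to
\cite[Lemma 3.12]{GS} for the surjectivity of this map on socles.

After further cases were treated by J. C. Liu and Rogers \cite{LR}, the
question was settled in all dimensions by N. T. Cuong and H. L. Truong
\cite[Theorem 1.1]{CT}. Their proof uses standard parameter ideals, the same
lemma of Goto-Sakurai, a uniform bound on reduction numbers, and the
Artin-Rees lemma.

The simplest earlier proof that we know, and the closest to ours, is due to
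Cuong and P. H. Quy \cite[Corollary 4.3]{CQ}. They show that $\ell=2n$ works
if $n\geq1$ and $\fm^n\HH^i_\fm(M)=0$ for $i<d$. This follows quickly from
their splitting theorem for $\HH^i_\fm(M/xM)$, and the work lies in that
theorem. To prove it, they attach extension classes to a filter regular
element $x$ and show by Baer sums that these classes are linear in $x$, with
an additional argument in the top degree
\cite[Proposition 2.1 and Theorem 2.2]{CQ}. They then refine prime avoidance
in order to write $x=\sum a_jb_j$ with all factors and all partial sums filter
regular \cite[Lemma 3.1 and Corollary 3.2]{CQ}.

The purpose of this paper is to give a simpler proof of Theorem \ref{rogers}.
We keep two earlier ideas: the recursion for socle dimensions, one parameter
at a time, from \cite[Theorem 3.3]{CT}, and the use of an expression
$x=\sum a_jb_j$, from \cite{CQ}. The change is that we never pass to $M/xM$.
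We take the mapping cone of $x$ on the \v{C}ech complex instead. A cone has
a long exact sequence whatever $x$ may be, so no element needs to be regular
or filter regular. Any expression $x=\sum a_jb_j$ will then serve, and it
gives a formula for lifting socle elements that is the same in every degree.
None of the results on the index of reducibility surveyed above is used; we
need only the basic properties of Koszul and \v{C}ech complexes.

Section \ref{low} contains the whole proof of Theorem \ref{rogers}, with
$\ell=n+1$. In Section \ref{all} the same lemmas give the theorem of
Cuong-Truong with $\ell=2n$. Section \ref{ex} shows that $n+1$ cannot be
replaced by $n$ in either case of Theorem \ref{rogers}.

\section{Background and Low Dimension}\label{low}

We first fix our conventions for complexes.

\begin{notation}
Let $C$ be a cochain complex of $A$-modules, with differential $\partial$.
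A module is regarded as a complex concentrated in degree $0$.
\begin{enumerate}
\item We put $s_i(C)=\socdim{\HH^i(C)}$.

\item For $x\in A$, the \emph{mapping cone} of $x$ on $C$ is the complex
$C(x)$ given by
\[
C(x)^i=C^i\oplus C^{i+1},\qquad
\partial(w,z)=(\partial w+xz,\,-\partial z).
\]
The maps $w\mapsto(w,0)$ and $(w,z)\mapsto z$ induce exact sequences
\begin{equation}\label{les}
\HH^i(C)\xrightarrow{\ x\ }\HH^i(C)\longrightarrow\HH^i(C(x))
\longrightarrow\HH^{i+1}(C).
\end{equation}

\item For $\bx=x_1,\ldots,x_r$ we put $C(\bx)=C(x_1)\cdots(x_r)$. This is the
tensor product of $C$ with the Koszul complex on $\bx$, placed in degrees
$-r,\ldots,0$. In particular, $C\mapsto C(\bx)$ is an exact functor. For a
module $L$ we have $\HH^0(L(\bx))=L/(\bx)L$, and each $x_j$ kills the
cohomology of $L(\bx)$ \cite[Section 1.6]{BH}.

\item If $\fq=(x_1,\ldots,x_d)$ is a parameter ideal for $M$, the
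\emph{\v{C}ech complex} of $M$ on $x_1,\ldots,x_d$ is
\[
0\to M\to\bigoplus_j M_{x_j}\to\cdots\to M_{x_1\cdots x_d}\to0,
\]
with $M$ in degree $0$. Its $i$th cohomology is $\HH^i_\fq(M)$
\cite[Section 5.1]{BS}, which is $\HH^i_\fm(M)$ because $\fq+\ann M$ is
$\fm$-primary.
\end{enumerate}
\end{notation}

The first lemma is standard. It says that $d$ successive cones lead from the
local cohomology of $M$ to $M/\fq M$.

\begin{lemma}\label{cech}
Let $\bx=x_1,\ldots,x_d$ generate a parameter ideal $\fq$ for $M$, and let $C$
be the \v{C}ech complex of $M$ on $\bx$. Then $\HH^0(C(\bx))\cong M/\fq M$,
and hence $\ir{\fq}{M}=s_0(C(\bx))$.
\end{lemma}

\begin{proof}
If some $x_j$ acts bijectively on a module $L$, then $L(\bx)$ is exact, since
$x_j$ is both bijective and zero on its cohomology. The kernel $C^{\geq1}$ of
the projection $C\to M$ has a finite filtration whose factors are shifts of
such modules, so $C^{\geq1}(\bx)$ is exact. Therefore
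$\HH^0(C(\bx))\cong\HH^0(M(\bx))=M/\fq M$.
\end{proof}

The second lemma takes the place of the splitting theorem of \cite{CQ}.

\begin{lemma}\label{lift}
Let $C$ be a complex of $A$-modules and let $i$ be an integer. Suppose that
$\fa$ and $\fb$ are ideals, that $\fa\,\HH^i(C)=0$, and that $x\in\fa\fb$.
Then every class in $\HH^{i+1}(C)$ killed by $\fb$ is the image of a class in
$\HH^i(C(x))$ killed by $\fb$. In particular, when $\fb=\fm$ we have
\begin{equation}\label{pascal}
s_i(C(x))=s_i(C)+s_{i+1}(C).
\end{equation}
\end{lemma}

\begin{proof}
Write $x=\sum a_jb_j$ with $a_j\in\fa$ and $b_j\in\fb$. Let $z\in C^{i+1}$ be
a cocycle whose class is killed by $\fb$. Choose $w_j\in C^i$ with
$\partial w_j=b_jz$, and put $w=\sum a_jw_j$. Then $\partial w=xz$, so
$(-w,z)$ is a cocycle of $C(x)$ which maps to $z$.

Given $t\in\fb$, choose $v\in C^i$ with $\partial v=tz$. Then
\begin{equation}\label{key}
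t(-w,z)+\partial(0,v)=(xv-tw,\,0)
=\Bigl(\sum a_j(b_jv-tw_j),\ 0\Bigr).
\end{equation}
Each $b_jv-tw_j\in C^i$ is a cocycle, its differential being $b_jtz-tb_jz=0$.
Since $a_j$ kills $\HH^i(C)$, the right side of \eqref{key} is a coboundary.
Thus $t$ kills the class of $(-w,z)$, which proves the first assertion.

Now let $\fb=\fm$. As $x$ kills $\HH^i(C)$, the sequence
\[
0\to\HH^i(C)\to\HH^i(C(x))\to\HH^{i+1}(C)
\]
is exact by \eqref{les}. It remains exact on socles, and we have just shown
that the last map is surjective on socles. This gives \eqref{pascal}.
\end{proof}

We can now prove Theorem \ref{rogers} in an explicit form.

\begin{theorem}\label{main}
Assume that $d=1$, or that $d=2$ and $M$ has positive depth and finite local
cohomologies. Put $\fa=\ann\HH^{d-1}_\fm(M)$. Then \eqref{formula} holds for
every parameter ideal $\fq\subseteq\fm\fa$ for $M$. In particular, Theorem
\ref{rogers} holds with $\ell=n+1$, for any $n\geq0$ such that
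$\fm^n\HH^{d-1}_\fm(M)=0$.
\end{theorem}

\begin{proof}
In both cases $\HH^{d-1}_\fm(M)$ has finite length, so such an $n$ exists.
Let $C$ be the \v{C}ech complex of $M$ on $d$ generators of $\fq$, so that
$s_i(C)=\socdim{\HH^i_\fm(M)}$.

If $d=1$ and $\fq=(x)$, then Lemmas \ref{cech} and \ref{lift} give
\[
\ir{\fq}{M}=s_0(C(x))=s_0(C)+s_1(C).
\]

If $d=2$ and $\fq=(x,y)$, put $D=C(x)$. Positive depth means that
$\HH^0(C)=0$, so $\HH^0(D)$ embeds in $\HH^1(C)$ by \eqref{les}. Hence $\fa$
kills $\HH^0(D)$, $\HH^0(C)$ and $\HH^1(C)$. Lemma \ref{cech} and three
applications of \eqref{pascal} give
\begin{align*}
\ir{\fq}{M}=s_0(D(y))&=s_0(D)+s_1(D)\\
&=s_0(C)+2s_1(C)+s_2(C).\qedhere
\end{align*}
\end{proof}

\begin{remark}
For a one-dimensional ring with infinite residue field,
\cite[Theorem 2.3]{R} gives $\ell=\max\{c,e\}+1$, where $c$ is the reduction
number of $\fm$ and $e$ is least with $\fm^e\cap\HH^0_\fm(A)=0$. Since
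$\fm^e\HH^0_\fm(A)=0$, Theorem \ref{main} recovers this bound and shows that
$c$ can be dropped from it.
\end{remark}

\begin{remark}
Up to sign, the cocycle $xv-tw$ represents the Massey product
$\langle t,[z],x\rangle$, and \eqref{key} is the familiar linearity of such a
product in an outer entry. It plays the role that the linearity of extension
classes plays in \cite[Theorem 2.2]{CQ}.
\end{remark}

\section{Arbitrary Dimension}\label{all}

The depth hypothesis was used only to see that $\fa$ kills the relevant
cohomology modules. In general, Lemma \ref{lift} with $\fb=\fa$ carries an
annihilator from each cone to the next. This yields the theorem of \cite{CT}
with the bound of \cite{CQ}.

\begin{theorem}[Cuong-Truong, Cuong-Quy]\label{general}
Suppose that $M$ has finite local cohomologies, and choose $n\geq1$ with
$\fm^n\HH^i_\fm(M)=0$ for all $i<d$. Then \eqref{formula} holds for every
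parameter ideal $\fq\subseteq\fm^{2n}$ for $M$.
\end{theorem}

\begin{proof}
Put $\fa=\fm^n$ and write $\fq=(x_1,\ldots,x_d)$. Let $C_0$ be the \v{C}ech
complex of $M$ on these generators, and put $C_{j+1}=C_j(x_{j+1})$ for
$0\leq j<d$.

We claim that $\fa\,\HH^i(C_j)=0$ whenever $i+j<d$. For $j=0$ this is the
hypothesis. Assume it for $j$, and let $\xi\in\HH^i(C_{j+1})$ with $i+j+1<d$.
Then $\fa$ kills both $\HH^i(C_j)$ and $\HH^{i+1}(C_j)$. Since
$x_{j+1}\in\fa^2$, Lemma \ref{lift} provides a class
$\xi'\in\HH^i(C_{j+1})$, killed by $\fa$, with the same image in
$\HH^{i+1}(C_j)$ as $\xi$. By \eqref{les}, the difference $\xi-\xi'$ comes
from $\HH^i(C_j)$. Hence $\fa\xi=0$, and the claim follows.

As $x_{j+1}\in\fa^2\subseteq\fa\fm$, we may now apply \eqref{pascal} to get
\[
s_i(C_{j+1})=s_i(C_j)+s_{i+1}(C_j)\qquad(i,j\geq0,\ i+j<d).
\]
By Pascal's rule, $s_0(C_d)=\sum_{i=0}^d\binom{d}{i}s_i(C_0)$. In view of
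Lemma \ref{cech}, this is \eqref{formula}.
\end{proof}

\section{An Example}\label{ex}

The exponent $n+1$ in Theorem \ref{main} is best possible as a function of
$n$, in both dimensions.

\begin{example}
Let $k$ be a field and let $n\geq1$.
\begin{enumerate}
\item Take $M=A=k[[x,y]]/(x^ny,y^2)$, which has dimension one. Here
$\HH^0_\fm(A)=yA\cong k[[x]]/(x^n)$ is killed by $\fm^n$, and
$\HH^1_\fm(A)\cong\HH^1_{(x)}(k[[x]])$. The right side of \eqref{formula} is
therefore $2$. The parameter ideal $\fq=x^nA$ lies in $\fm^n$, but the socle
of $A/\fq=k[[x,y]]/(x^n,y^2)$ is spanned by $x^{n-1}y$. Thus $\ir{\fq}{A}=1$.

\item Take $A=k[[x,y]]$ and $M=(x^n,y)A$, a module of dimension two and depth
one. Here $\HH^1_\fm(M)\cong A/(x^n,y)$ is killed by $\fm^n$, and
$\HH^2_\fm(M)\cong\HH^2_\fm(A)$. The right side of \eqref{formula} is
therefore $3$. For $\fq=(x^n,y^n)\subseteq\fm^n$ we have
\[
\fq M=(x^{2n},\,x^ny,\,y^{n+1}).
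\]
The monomials $x^{2n-1}$ and $x^{n-1}y^n$ give a basis of the socle of
$A/\fq M$, and both lie in $M$. Thus $\ir{\fq}{M}=2$.
\end{enumerate}
\end{example}

\begin{thebibliography}{GSu}

\bibitem[BS]{BS}
M. P. Brodmann and R. Y. Sharp, \emph{Local Cohomology: An Algebraic
Introduction with Geometric Applications}, Cambridge University Press,
Cambridge, 1998.

\bibitem[BH]{BH}
W. Bruns and J. Herzog, \emph{Cohen-Macaulay Rings}, Cambridge University
Press, Cambridge, 1993.

\bibitem[CQ]{CQ}
N. T. Cuong and P. H. Quy, \emph{A splitting theorem for local cohomology and
its applications}, J. Algebra \textbf{331} (2011), 512--522; arXiv:1009.3531.

\bibitem[CT]{CT}
N. T. Cuong and H. L. Truong, \emph{Asymptotic behavior of parameter ideals in
generalized Cohen-Macaulay modules}, J. Algebra \textbf{320} (2008), 158--168;
arXiv:0709.1537.

\bibitem[GS]{GS}
S. Goto and H. Sakurai, \emph{The equality $I^2=QI$ in Buchsbaum rings},
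Rend. Sem. Mat. Univ. Padova \textbf{110} (2003), 25--56.

\bibitem[GSu]{GSu}
S. Goto and N. Suzuki, \emph{Index of reducibility of parameter ideals in a
local ring}, J. Algebra \textbf{87} (1984), 53--88.

\bibitem[LR]{LR}
J. C. Liu and M. W. Rogers, \emph{The index of reducibility of parameter
ideals and mostly zero finite local cohomologies}, arXiv:math/0510322.

\bibitem[N]{N}
D. G. Northcott, \emph{On irreducible ideals in local rings}, J. London Math.
Soc. \textbf{32} (1957), 82--88.

\bibitem[R]{R}
M. W. Rogers, \emph{The index of reducibility of parameter ideals in low
dimension}, J. Algebra \textbf{278} (2004), 571--584; arXiv:math/0408143.

\end{thebibliography}
\end{document}
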